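# The coupon collector and fastest-mixing reversible Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a reversible Markov chain cannot beat the coupon collector. Suppose that the states of the chain are $n$-element sets and that each step replaces at most $k$ elements. Then a stationary chain retains, after $t$ steps, at least $(1-\delta)ne^{-kt/n}$ of its initial elements, except with a probability that is exponentially small in $\delta^2ne^{-kt/n}/k$. Nothing but reversibility is assumed about the stationary distribution or the transition probabilities.

We use this inequality to solve the fastest-mixing Markov chain problem, with total variation distance as the criterion, on several graphs of exponential size. In particular, among all reversible chains that shuffle $n$ cards by transpositions, including those that inspect the whole deck before each move, the smallest mixing time is $\frac12n\log n+O(n)$. Thus the random-transpositions shuffle is fastest to within its cutoff window. We also obtain:

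(i) corresponding results for star transpositions, $k$-cycles, perfect matchings and Hamming graphs with a large alphabet;

(ii) edge-transitive graphs on which the fastest chain outperforms every automorphism-invariant chain by an unbounded factor.

## 1. Introduction and summary

Given a graph and a distribution $\pi$ on its vertices, which $\pi$-reversible Markov chain moving along the edges converges most quickly? This is the fastest-mixing Markov chain problem of Boyd, Diaconis and Xiao [7]. They measure speed by the second-largest eigenvalue modulus (SLEM), which makes the problem convex. One consequence, developed by Boyd, Diaconis, Parrilo and Xiao [6], is that an optimal chain can be found among those invariant under the symmetries of the problem. On an edge-transitive graph with uniform $\pi$, a suitably lazy simple random walk is therefore SLEM-optimal. Geometric bounds for general graphs are given in [18].

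What one wishes to make small, however, is the total variation distance
$$
d(t):=\max_x\|K^t(x,\cdot)-\pi\|_{\mathrm{TV}},
$$
or the mixing time $t_{\mathrm{mix}}(\varepsilon):=\min\{t:d(t)\le\varepsilon\}$. (We write $t_{\mathrm{mix}}$ for $t_{\mathrm{mix}}(1/4)$.) Answering a question of Diaconis, Fill and Kahn [14] showed that on a path the SLEM-optimal chain is also fastest in total variation when started from an endpoint. Their comparison inequalities rely on an order structure.

In high dimension the eigenvalue is a poorer guide. For the random-transpositions shuffle of $n$ cards, the relaxation time is $n/2$, while the mixing time is $\frac12n\log n+O(n)$ by the theorem of Diaconis and Shahshahani [10]. The logarithm comes from the coupon collector: before that time, many cards have not been touched. A general reversible chain may assign its own weight to each of the $\binom n2n!/2$ edges of the transposition graph. It might seem possible to use this freedom to steer the chain toward neglected cards, and the eigenvalue bound leaves room for a gain of order $\log n$.

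In this paper we show that the gain is at most $O(n)$ steps. More generally, let $\pi$ be any distribution on $n$-element sets, and let $\kappa$ be the expected size of the intersection of two independent samples from $\pi$. We prove (Theorem 3.2) that *every $\pi$-reversible chain that replaces at most $k$ elements per step satisfies*
$$
t_{\mathrm{mix}}\ \ge\ \frac nk\Big(\log\frac{n}{k+\kappa}-6\Big).\tag{1.1}
$$
The chain may also carry arbitrary auxiliary variables.

The closest earlier results are of two kinds. Hayes and Sinclair [15] proved an $\Omega(n\log n)$ bound for single-site dynamics in which the site is chosen at random, independently of the state, and is updated by a local rule on a graph of bounded degree. Ding and Peres [11] treated ferromagnetic Ising models on all graphs. In these settings the number of untouched sites is easy to control. For us it is the main difficulty.

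The second kind concerns cover times. Aldous [1] and Feige [13] showed that a random walk needs time of order $n\log n$ to visit all $n$ vertices of a graph, Feige with the sharp constant. Benjamini, Gurel-Gurevich and Morris [4] (for bounded degree) and Dubroff and Kahn [12] showed that covering in linear time is exponentially unlikely. There the coupons are individual states. Here each coupon is a large set of transitions, in a state space whose size is unrelated to $n$.

In Section 2 we prove the inequality on which everything rests (Theorem 2.1). The proof combines one supermartingale running forward in time with another running backward. In Section 3 we deduce (1.1). In Section 4 we show that (1.1) identifies the fastest mixing time for transpositions (Theorem 4.1) and for several related graphs.

In Section 5 we show that (1.1) is sharp in its dependence on $k$. The same example shows that the symmetry reduction of [6] can lose an unbounded factor when the criterion is total variation. Section 6 concerns small alphabets, where (1.1) says nothing. There we give an optimality result for relative entropy, but the total variation problem on the hypercube remains open.

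## 2. Untouched labels

Let $K$ be a Markov kernel on a finite set $\Omega$, reversible with respect to $\pi$. Fix integers $n,k\ge1$. Suppose that each pair of states carries a set of *labels* $L(x,y)\subseteq[n]:=\{1,\dots,n\}$, with
$$
L(x,y)=L(y,x),\qquad |L(x,y)|\le k .
$$
A step from $x$ to $y$ *touches* the labels in $L(x,y)$.

We consider both the discrete-time chain and the continuous-time chain that takes a $K$-step at each ring of a rate-1 Poisson clock. In either case the chain $X$ is started from $\pi$, and $U_t$ is the number of labels not touched by time $t$. Throughout the paper,
$$
m:=ne^{-kt/n}.
$$
If each step touched $k$ uniformly random labels, the mean of $U_t$ in continuous time would be $m$. The main result of this section is that no reversible chain does appreciably better.

**Theorem 2.1.** *Let $0<\delta\le1$. In continuous time,*
$$
\mathbf P\big(U_t\le(1-\delta)m\big)\le\exp\Big(-\frac{\delta^2m}{40k}\Big).\tag{2.1}
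$$
*In discrete time the same holds with the right side doubled.*

**Remark 2.2.** (a) In continuous time, the bound $\mathbf EU_t\ge m$ follows from the classical spectral representation of hitting times [2, Chapter 3] and Jensen's inequality. That bound is not enough for our purposes. The mean could be due to an event of small probability on which the chain is trapped, and total variation distance ignores such events.

(b) The form of (2.1) is best possible. Divide $[n]$ into $n/k$ blocks of size $k$, and let each step touch a uniformly chosen block. Then $U_t/k$ is binomial with mean $m/k$.

(c) Reversibility is essential. A deterministic rotation of an $n$-cycle, with a different label on each edge, touches every label in $n$ steps.

The rest of this section contains the proof. We work in continuous time until the last paragraph.

### 2.1. Two clocks for each label

Let
$$
\lambda_i(x):=\sum_yK(x,y)\mathbf 1\{i\in L(x,y)\}
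$$
be the rate at which label $i$ is touched from state $x$. Then $\lambda_i\le1$ and $\sum_i\lambda_i\le k$.

Let $\tau_i$ be the first time that $i$ is touched. Let $g_i(s)$ be the last time in $(0,s]$ that it is touched, with $g_i(s)=0$ if there is none. Define
$$
A_i(s):=\int_0^{s\wedge\tau_i}\lambda_i(X_u)\,du,\qquad
B_i(s):=\int_{g_i(s)}^s\lambda_i(X_u)\,du .
$$
The path on $[0,t]$, together with its ring times, has the same law as its time reversal. Because $L$ is symmetric, reversal exchanges first and last touches. Hence
$$
(A_1(t),\dots,A_n(t))\ \overset{d}{=}\ (B_1(t),\dots,B_n(t)).\tag{2.2}
$$
This is our only use of reversibility.

Here is the idea of the proof, for $k=1$. The process $e^{B_i}-1$ increases at mean rate $\lambda_i$, so $\sum_i(e^{B_i(t)}-1)$ has mean at most $t$. On the other hand, if every label has been touched, the $A_i(t)$ should look like independent standard exponential variables. Then $\sum_i(e^{A_i(t)}-1)$ is typically about $n\log n$. By (2.2), these two facts are compatible only if $t$ is at least about $n\log n$.

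The ingredients have antecedents. The exponential behavior of the $A_i$ is Meyer's theorem on compensators [17], and related first-hit martingales are used in [1] and [12]. The process $e^{B_i}-1$ is the Shiryaev–Roberts statistic of change-point detection [19, 20]. Combining forward and backward martingales for a reversible process is an idea of Lyons and Zheng [16].

### 2.2. Products over labels

The next lemma handles steps that touch several labels at once.

**Lemma 2.3.** *For $i\in[n]$, let $w_i,\alpha_i,\beta_i$ be adapted right-continuous processes with left limits, bounded on $[0,t]$. Assume that $w_i>0$, that $\beta_i>0$, and that $w_i(0)$ is deterministic. Suppose that:*

*(i) between rings, $w_i'(s)=\lambda_i(X_s)\alpha_i(s)w_i(s)$;*

*(ii) at a ring at time $s$, $w_i$ is multiplied by $\beta_i(s-)$ if $i$ is touched, and is unchanged otherwise;*

*(iii) $\alpha_i+\beta_i-1\le c$, for a constant $c\ge0$.*

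*Then*
$$
\mathbf E\prod_iw_i(t)^{1/k}\le e^{ct}\prod_iw_i(0)^{1/k}.
$$

*Proof.* Put $V:=\prod_iw_i^{1/k}$. When the chain is at $x$, the drift of $V$ is $V$ times
$$
\frac1k\sum_i\lambda_i(x)\alpha_i+\sum_yK(x,y)\Big(\prod_{i\in L(x,y)}\beta_i^{1/k}-1\Big).
$$
Pad the numbers $\beta_i$, $i\in L(x,y)$, with ones to obtain $k$ numbers. The arithmetic–geometric mean inequality gives
$$
\prod_{i\in L(x,y)}\beta_i^{1/k}-1\le\frac1k\sum_{i\in L(x,y)}(\beta_i-1).
$$
So the drift is at most
$$
\frac Vk\sum_i\lambda_i(x)(\alpha_i+\beta_i-1)\le cV .
$$
Thus the bounded process $e^{-cs}V(s)$, $0\le s\le t$, is a supermartingale. ∎

Now fix $\eta\in(0,1/10]$. Set $\ell:=kt/n$ and $\theta:=\eta e^{-\ell}$, and for $r\ge0$ define
$$
F(r):=1+\theta(e^r-1),\qquad G(r):=\frac1{F(r)},\qquad
\varphi(r):=\frac{F'(r)}{F(r)}=\theta e^rG(r).
$$
The function $\varphi$ is increasing, because $\theta<1$.

**Lemma 2.4.** *The random variable $Z:=\prod_iF(A_i(t))^{1/k}$ satisfies $\mathbf EZ\le e^{\theta t}$.*

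*Proof.* Apply Lemma 2.3 to $w_i=F(B_i)$. A touch resets $B_i$ to $0$, and $F(0)=1$. So we may take $\alpha_i=\varphi(B_i)$ and $\beta_i=G(B_i)$. Since $F'=F-1+\theta$,
$$
\alpha_i+\beta_i-1=\theta G(B_i)\le\theta .
$$
Therefore $\mathbf E\prod_iF(B_i(t))^{1/k}\le e^{\theta t}$. Now use (2.2). ∎

### 2.3. A second supermartingale

We next build a product that cancels the factors of $Z$ belonging to touched labels. Put
$$
\gamma:=\varphi(\ell)=\eta G(\ell)\le\eta
$$
and
$$
H(r):=\frac1{1+\gamma}\Big[G(r)+e^r\int_r^\infty e^{-s}G(s)\,\big(\gamma-\varphi(s)\big)^+\,ds\Big].
$$
The integrand vanishes for $s\ge\ell$, and $H$ is positive and continuously differentiable.

**Lemma 2.5.** *The function $H$ has the following properties:*

(a) $H\ge e^{-\eta}G$;

(b) $H'+G-H\le0$;

(c) $H(0)-1\le-\theta\ell-e^{-\ell}(\eta-5\eta^2)$.

*Proof.* (a) We have $H\ge G/(1+\gamma)$ and $1+\gamma\le e^\eta$.

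(b) Since $G'=-\varphi G$, differentiation gives
$$
(1+\gamma)(H'+G-H)=G\big[(\gamma-\varphi)-(\gamma-\varphi)^+\big]\le0 .
$$

(c) Write $I:=\int_0^\ell G(s)^2\,ds$. We have $e^{-s}G(s)\varphi(s)=\theta G(s)^2$, and so integration by parts yields
$$
\int_0^\ell e^{-s}G(s)\,ds=1-e^{-\ell}G(\ell)-\theta I .
$$
It follows that
$$
(1+\gamma)H(0)=1+\gamma\big(1-e^{-\ell}G(\ell)-\theta I\big)-\theta I,
$$
that is,
$$
H(0)=1-\theta I-e^{-\ell}\,\frac{\gamma G(\ell)}{1+\gamma}.\tag{2.3}
$$
Now $G(s)\ge1-\theta e^s$, so $G(s)^2\ge2G(s)-1\ge1-2\theta e^s$. Hence $I\ge\ell-2\eta$. Also $G(\ell)\ge1/(1+\eta)$, so
$$
\frac{\gamma G(\ell)}{1+\gamma}=\frac{\eta G(\ell)^2}{1+\gamma}\ge\frac{\eta}{(1+\eta)^3}\ge\eta-3\eta^2 .
$$
Substitute these two bounds into (2.3), and use $2\eta\theta=2\eta^2e^{-\ell}$. ∎

*Proof of Theorem 2.1.* Define
$$
w_i(s):=\begin{cases}H(A_i(s)),& s<\tau_i,\\ G(A_i(s)),& s\ge\tau_i.\end{cases}
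$$
Before $\tau_i$, conditions (i) and (ii) of Lemma 2.3 hold with $\alpha_i=(H'/H)(A_i)$ and $\beta_i=(G/H)(A_i)$. Then $\alpha_i+\beta_i-1\le0$ by Lemma 2.5(b). From time $\tau_i$ on, $w_i$ is constant, and we take $\alpha_i=0$ and $\beta_i=1$. Hence $W:=\prod_iw_i(t)^{1/k}$ satisfies
$$
\mathbf EW\le H(0)^{n/k}.
$$

In the product $ZW$, each touched label contributes the factor $1$. By Lemma 2.5(a), each untouched label contributes at least $e^{-\eta/k}$. Thus $ZW\ge e^{-\eta U_t/k}$. By the Cauchy–Schwarz inequality, Lemma 2.4 and Lemma 2.5(c),
$$
\begin{aligned}
\mathbf E\,e^{-\eta U_t/(2k)}&\le(\mathbf EZ\cdot\mathbf EW)^{1/2}\\
&\le\exp\Big\{\frac n{2k}\big(\theta\ell+H(0)-1\big)\Big\}\\
&\le\exp\Big\{-\frac m{2k}(\eta-5\eta^2)\Big\}.
\end{aligned}
$$
Markov's inequality now gives
$$
\mathbf P\big(U_t\le(1-\delta)m\big)\le\exp\Big\{-\frac m{2k}(\eta\delta-5\eta^2)\Big\}.
$$
The choice $\eta=\delta/10$ proves (2.1).

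Finally, let $t$ be an integer. Construct the continuous-time chain from the discrete-time chain and an independent Poisson process $N$. The median of $N(t)$ is $t$, so $\mathbf P(N(t)\ge t)\ge1/2$. On this event, the continuous-time value of $U_t$ is at most the discrete-time value. By independence, the discrete-time probability is at most twice the continuous-time probability. ∎

## 3. Consequences for overlap and mixing

Let $K$ again be reversible with respect to $\pi$ on $\Omega$. Suppose that each state $x$ determines an $n$-element subset $S(x)$ of a finite set $E$. We say that $K$ *replaces at most $k$ elements* if
$$
|S(x)\setminus S(y)|\le k\qquad\text{whenever }K(x,y)>0 .
$$
The map $S$ need not be one-to-one, so the state may include auxiliary variables. A vector or permutation $x$ is encoded by its graph $S(x)=\{(i,x_i):i\in[n]\}$.

The results of this section hold in both discrete and continuous time.

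**Theorem 3.1 (Overlap).** *Suppose that $K$ is reversible and replaces at most $k$ elements, and start $X$ from $\pi$. Then, for every $t$ and $0<\delta\le1$,*
$$
\mathbf P\big(|S(X_0)\cap S(X_t)|\le(1-\delta)m\big)\le2\exp\Big(-\frac{\delta^2m}{40k}\Big).
$$

*Proof.* We store the elements in $n$ slots, which will serve as labels. Let $\widetilde\Omega$ be the set of pairs $(x,\sigma)$ in which $\sigma:[n]\to S(x)$ is a bijection, and let $\tilde\pi(x,\sigma):=\pi(x)/n!$. When $x$ moves to $y$, leave each retained element in its slot, and put the new elements into the vacated slots in uniformly random order.

Explicitly, with $j:=|S(x)\setminus S(y)|=|S(y)\setminus S(x)|$, set
$$
\widetilde K\big((x,\sigma),(y,\sigma')\big):=K(x,y)/j!
$$
if $\sigma^{-1}$ and $(\sigma')^{-1}$ agree on $S(x)\cap S(y)$, and set it to $0$ otherwise. This condition is symmetric, so $\widetilde K$ is reversible with respect to $\tilde\pi$. The first component of the $\widetilde K$-chain is a $K$-chain.

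Label each possible transition by $\{i:\sigma(i)\ne\sigma'(i)\}$, a set of size $j\le k$. An untouched slot holds the same element at times $0$ and $t$. So $|S(X_0)\cap S(X_t)|\ge U_t$, and Theorem 2.1 applies. ∎

Define
$$
\kappa:=\sum_{e\in E}\pi\{x:e\in S(x)\}^2 .
$$
This is the expected overlap of two independent samples from $\pi$.

**Theorem 3.2 (Mixing).** *If $K$ is reversible and replaces at most $k$ elements, then for every $t$,*
$$
d(t)\ge1-2e^{-m/(160k)}-\frac{2\kappa}m.\tag{3.1}
$$
*Consequently, for each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, such that*
$$
t_{\mathrm{mix}}(\varepsilon)\ge\frac nk\Big(\log\frac n{k+\kappa}-C_\varepsilon\Big).\tag{3.2}
$$
*One may take $C_{1/4}=6$. The same bounds hold if convergence is required only of $S(X_t)$ rather than of $X_t$.*

*Proof.* For $x\in\Omega$, let
$$
D_x:=\{y:|S(x)\cap S(y)|>m/2\}.
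$$
Membership in $D_x$ depends on $y$ only through $S(y)$. We have
$$
d(t)\ge\sum_x\pi(x)\big[\mathbf P_x(X_t\in D_x)-\pi(D_x)\big].
$$
Theorem 3.1 with $\delta=1/2$ gives
$$
\sum_x\pi(x)\mathbf P_x(X_t\in D_x)\ge1-2e^{-m/(160k)},
$$
and Markov's inequality gives $\sum_x\pi(x)\pi(D_x)\le2\kappa/m$. This proves (3.1).

If $m\ge R(k+\kappa)$, then (3.1) gives $d(t)\ge1-2e^{-R/160}-2/R$. This exceeds $\varepsilon$ once $R$ is large, which proves (3.2) with $C_\varepsilon=\log R$. For $\varepsilon=1/4$ the value $R=400$ suffices, and $\log400<6$. ∎

The test event $D_x$ is the one used in the classical fixed-point lower bound for random transpositions [10]. The new point is that it works for every reversible kernel.

## 4. Fastest mixing on the symmetric group

### 4.1. Transpositions

Let $\mathcal K_n$ be the class of symmetric Markov kernels on $S_n$ under which each step either holds or applies a transposition. These are exactly the chains on the transposition graph that are reversible with respect to the uniform distribution. The probability of each transposition may depend arbitrarily on the current order of the deck.

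The random-transpositions kernel $K_0\in\mathcal K_n$ holds with probability $1/n$ and applies each transposition with probability $2/n^2$. Diaconis and Shahshahani [10] proved that there is a universal constant $a$ such that $K_0$ satisfies $d(t)\le ae^{-2c}$ whenever $c>0$ and $t\ge\frac12n\log n+cn$.

**Theorem 4.1.** (a) *Every $K\in\mathcal K_n$ has $t_{\mathrm{mix}}\ge\frac12n\log n-4n$.*

(b) *For each $\varepsilon\in(0,1)$,*
$$
\inf_{K\in\mathcal K_n}t_{\mathrm{mix}}(\varepsilon)=\tfrac12n\log n+O_\varepsilon(n),
$$
*and $K_0$ achieves this value to within $O_\varepsilon(n)$.*

(c) *For every $K\in\mathcal K_n$ and every $t$, with $m=ne^{-2t/n}$,*
$$
d(t)\ge1-2e^{-m/320}-\frac1{\lceil m/2\rceil!}.
$$

*Proof.* Encode a permutation by its graph. A transposition replaces two elements, so $k=2$. Each of the $n^2$ possible elements has probability $1/n$, so $\kappa=1$.

Part (a) follows from (3.2), because $(6+\log3)/2<4$. Part (b) follows from (3.2) and the upper bound of [10].

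For (c), note that a uniform permutation agrees with a given one in at least $j$ places with probability at most $\binom nj(n-j)!/n!=1/j!$. Use this in place of Markov's inequality in the proof of (3.1). ∎

**Remark 4.2.** (a) Under $K_0$, the number of untouched cards is $(1+o(1))m$ in probability whenever $m\to\infty$. So Theorem 2.1 gives a comparison at every time before the cutoff: with high probability, no chain in $\mathcal K_n$, started from a uniformly random deck, leaves asymptotically fewer cards untouched than $K_0$ does.

(b) By the last assertion of Theorem 3.2, auxiliary variables do not help, provided that the joint chain is reversible. Without reversibility they do. Let a counter $j$ run cyclically through $[n]$, and at each step swap position $j$ with a uniformly chosen position in $[j]$. This is the Fisher–Yates algorithm, and the deck is exactly uniform within $2n$ steps.

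(c) Unlike the path theorem of [14], Theorem 4.1 does not assert optimality at each time inside the cutoff window. We do not know whether some chain in $\mathcal K_n$ gains a positive multiple of $n$ steps over $K_0$.

### 4.2. Related graphs

In each part of the next corollary, $\pi$ is uniform and the minimum is over all $\pi$-reversible chains that use only the stated moves and holding.

**Corollary 4.3.** (a) *(Star transpositions.) On $S_n$, with moves that swap the top card with another card, the smallest mixing time is $n\log n+O(n)$.*

(b) *(Perfect matchings.) On the perfect matchings of $2n$ points, with moves that re-pair two matched pairs, it is $\frac12n\log n+O(n)$.*

(c) *($k$-cycles.) For fixed $k\ge2$, on the subgroup of $S_n$ generated by the $k$-cycles, with these as moves and in continuous time, it is $(1+o(1))(n/k)\log n$.*

(d) *(Spanning trees.) On the spanning trees of the complete graph with $n+1$ vertices, with moves that exchange one edge, it is at least $n\log n-O(n)$ and at most $O(n\log n)$.*

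*Proof.* The lower bounds are (3.2), with the following encodings.

| Case | $S(x)$ | Size | Replaced per step | $\kappa$ |
|---|---|---|---|---|
| (a) | $\{(i,x_i):i\ge2\}$ | $n-1$ | $1$ | $(n-1)/n$ |
| (b) | the matched pairs | $n$ | $2$ | $n/(2n-1)$ |
| (c) | $\{(i,x_i):i\in[n]\}$ | $n$ | $k$ | $1$ |
| (d) | the edges | $n$ | $1$ | $2n/(n+1)$ |

The upper bounds are known for the standard chains:

- Swapping the top card with a uniformly chosen card (possibly itself) mixes in $n\log n+O(n)$ steps [8].
- Re-pairing two uniformly chosen pairs mixes in $\frac12n\log n+O(n)$ steps [9].
- The continuous-time walk by uniform $k$-cycles mixes in time $(1+o(1))(n/k)\log n$ [5].
- The down-up walk on the bases of a matroid of rank $n$ mixes in $O(n\log n)$ steps [3]. ∎

## 5. Is an invariant chain always fastest? (No.)

The winners in Section 4 are invariant under the symmetries of their graphs. One might suspect that a general principle lies behind this, as it does for the SLEM. The following family shows otherwise. It also shows that the term $k$ inside the logarithm in (3.2) cannot be removed.

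Let $n=bk$ with $b\ge2$, and let $q\ge8n$. Let $\Gamma$ be the graph on $[q]^n$ in which two words are adjacent if they differ in exactly $k$ coordinates. Permutations of the coordinates, and of the symbols in each coordinate, act transitively on ordered pairs of adjacent words. So the kernels on $\Gamma$ that are invariant under all automorphisms are precisely the lazy versions of simple random walk.

Fix a partition of $[n]$ into $b$ blocks of size $k$. The *block chain* picks a block uniformly at random. It then changes each coordinate of that block, independently, to a uniformly chosen different symbol. This is a symmetric chain on $\Gamma$.

**Theorem 5.1.** *Consider chains on $\Gamma$ that are reversible with respect to the uniform distribution.*

(a) *Every such chain has $t_{\mathrm{mix}}\ge b(\log b-7)$.*

(b) *The block chain has $t_{\mathrm{mix}}\le b(\log b+3)$.*

(c) *Every automorphism-invariant chain has $t_{\mathrm{mix}}>(b-1)\log(n/6)$.*

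*In particular, the fastest mixing time on $\Gamma$ is $b\log b+O(b)$. If $n\to\infty$ with $\log b=o(\log n)$, then the invariant chains are slower than the fastest chain by a factor tending to infinity.*

*Proof.* (a) Here $\kappa=n/q\le1/8$, so $k+\kappa\le9k/8$. Apply (3.2).

(b) Condition on the sequence of chosen blocks, and suppose that every block occurs in it. The coordinates are then independent. Each has made at least one step of simple random walk on the complete graph with $q$ vertices, so its law is within $1/q$ of uniform. Hence
$$
d(t)\le b(1-1/b)^t+n/q\le be^{-t/b}+\tfrac18 .
$$
This is at most $1/4$ for $t=\lceil b\log(8b)\rceil$, and $\lceil b\log(8b)\rceil\le b(\log b+3)$.

(c) Let $U$ be the number of coordinates missed by $t$ independent uniform $k$-subsets of $[n]$. For any lazy simple random walk, the number of coordinates in which $X_t$ agrees with $X_0$ is stochastically at least $U$.

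The mean of $U$ is $\mu:=n(1-1/b)^t$. The events that individual coordinates are missed are negatively correlated, so $\operatorname{Var}U\le\mu$ and $\mathbf P(U\le\mu/2)\le4/\mu$. A uniform word agrees with $X_0$ in more than $\mu/2$ coordinates with probability at most $2n/(q\mu)\le1/(4\mu)$. Therefore
$$
d(t)\ge1-\frac{17}{4\mu},
$$
which exceeds $1/4$ when $\mu\ge6$. Since $1-1/b\ge e^{-1/(b-1)}$, we have $\mu\ge6$ for all $t\le(b-1)\log(n/6)$. ∎

**Example 5.2.** When $k=1$, the graph $\Gamma$ is the Hamming graph and the block chain is simple random walk. So for $q\ge8n$, simple random walk is fastest to within $O(n)$ steps.

When $k=n/2$, the bound in the proof of (b) shows that the block chain mixes in at most $4$ steps. Every invariant chain needs more than $\log(n/6)$ steps.

## 6. Small alphabets

For the uniform distribution on $[q]^n$ we have $\kappa=n/q$. So (3.2) gives a lower bound of order $n\log n$ for single-coordinate chains when $q$ is at least a fixed power of $n$, but gives nothing on the hypercube. The difficulty is that touched coordinates can conceal untouched ones. As Hayes and Sinclair point out [15], slightly lazy simple random walk on the hypercube mixes in about $\frac14n\log n$ steps, when order $n^{3/4}$ coordinates are still untouched.

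For relative entropy, which does not ignore rare events, the first-moment method is enough. It gives exact optimality at every time. Write $D$ for relative entropy and $P^K_t:=e^{t(K-I)}$.

**Proposition 6.1.** *Let $q\ge2$, and let $K$ be a symmetric kernel on $[q]^n$ that changes at most one coordinate per step. Let $K_0$ be non-lazy simple random walk on the Hamming graph, and let $\pi$ be uniform. Then, for every $t\ge0$ and every $z$,*
$$
\sum_x\pi(x)\,D\big(P^K_t(x,\cdot)\,\|\,\pi\big)\ge D\big(P^{K_0}_t(z,\cdot)\,\|\,\pi\big).
$$

*Proof.* Start the $K$-chain from $\pi$. Let $r_i$ be the probability that a step changes coordinate $i$, so that $\sum_ir_i\le1$. Define $\rho_i(t)$ by
$$
\mathbf P\big(X_t(i)=X_0(i)\big)=\frac1q+\Big(1-\frac1q\Big)\rho_i(t).
$$
Then $\rho_i$ is the normalized sum of the autocovariances of the indicators $\mathbf 1\{x_i=a\}$, $a\in[q]$. By the spectral theorem it is a mixture of nonincreasing exponentials, with $\rho_i(0)=1$ and $\rho_i'(0)=-qr_i/(q-1)$. Jensen's inequality gives
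$$
\rho_i(t)\ge e^{-qr_it/(q-1)}.
$$

Let $\psi(\rho)$ be the relative entropy of the Bernoulli law with parameter $1/q+(1-1/q)\rho$ with respect to the Bernoulli law with parameter $1/q$. This function is convex and increasing on $[0,1]$. Since $\pi$ is a product measure, relative entropy with respect to $\pi$ is at least the sum of the relative entropies of the marginals. By data processing and convexity, the left side of the proposition is therefore at least
$$
\sum_i\psi(\rho_i(t))\ge\sum_i\psi\big(e^{-qr_it/(q-1)}\big)\ge n\,\psi\big(e^{-qt/((q-1)n)}\big).
$$
Under $K_0$ the coordinates evolve independently, and the last expression equals the right side. ∎

We do not know whether every symmetric chain on the hypercube has total variation mixing time at least a constant multiple of $n\log n$. Theorem 2.1 shows that a faster chain would have to mix while $n^{1-o(1)}$ coordinates remain untouched.

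## References

[1] Aldous, D. J. (1989). Lower bounds for covering times for reversible Markov chains and random walks on graphs. *J. Theoret. Probab.* **2** 91–100.

[2] Aldous, D. and Fill, J. A. (2002). *Reversible Markov Chains and Random Walks on Graphs.* Unfinished monograph.

[3] Anari, N., Liu, K., Oveis Gharan, S., Vinzant, C. and Vuong, T.-D. (2021). Log-concave polynomials IV: Approximate exchange, tight mixing times, and near-optimal sampling of forests. In *Proc. 53rd ACM Symposium on Theory of Computing*.

[4] Benjamini, I., Gurel-Gurevich, O. and Morris, B. (2013). Linear cover time is exponentially unlikely. *Probab. Theory Related Fields* **155** 451–461.

[5] Berestycki, N., Schramm, O. and Zeitouni, O. (2011). Mixing times for random $k$-cycles and coalescence-fragmentation chains. *Ann. Probab.* **39** 1815–1843.

[6] Boyd, S., Diaconis, P., Parrilo, P. and Xiao, L. (2009). Fastest mixing Markov chain on graphs with symmetries. *SIAM J. Optim.* **20** 792–819.

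[7] Boyd, S., Diaconis, P. and Xiao, L. (2004). Fastest mixing Markov chain on a graph. *SIAM Rev.* **46** 667–689.

[8] Diaconis, P. (1988). Applications of noncommutative Fourier analysis to probability problems. *Lecture Notes in Math.* **1362** 51–100. Springer.

[9] Diaconis, P. and Holmes, S. (2002). Random walks on trees and matchings. *Electron. J. Probab.* **7**, no. 6.

[10] Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. *Z. Wahrsch. Verw. Gebiete* **57** 159–179.

[11] Ding, J. and Peres, Y. (2011). Mixing time for the Ising model: A uniform lower bound for all graphs. *Ann. Inst. Henri Poincaré Probab. Stat.* **47** 1020–1028.

[12] Dubroff, Q. and Kahn, Jeff (2021). Linear cover time is exponentially unlikely. arXiv:2109.01237.

[13] Feige, U. (1995). A tight lower bound on the cover time for random walks on graphs. *Random Structures Algorithms* **6** 433–438.

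[14] Fill, J. A. and Kahn, Jonas (2013). Comparison inequalities and fastest-mixing Markov chains. *Ann. Appl. Probab.* **23** 1778–1816.

[15] Hayes, T. P. and Sinclair, A. (2007). A general lower bound for mixing of single-site dynamics on graphs. *Ann. Appl. Probab.* **17** 931–952.

[16] Lyons, T. J. and Zheng, W. A. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* **157–158** 249–271.

[17] Meyer, P.-A. (1971). Démonstration simplifiée d'un théorème de Knight. *Lecture Notes in Math.* **191** 191–195. Springer.

[18] Olesker-Taylor, S. and Zanetti, L. (2021). Geometric bounds on the fastest mixing Markov chain. arXiv:2111.05816.

[19] Roberts, S. W. (1966). A comparison of some control chart procedures. *Technometrics* **8** 411–430.

[20] Shiryaev, A. N. (1963). On optimum methods in quickest detection problems. *Theory Probab. Appl.* **8** 22–46.
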